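\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbS{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\bB{\mathbf B}
\newcommand\bI{\mathbf I}
\newcommand\Bord{\operatorname{Bord}}
\newcommand\Det{\operatorname{Det}}
\newcommand\Ell{\operatorname{Ell}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Id{\operatorname{Id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Map{\operatorname{Map}}
\newcommand\supp{\operatorname{supp}}
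\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pt{\mathrm{pt}}
\newcommand\tp{\mathrm{top}}
\newcommand\pa{\partial}

\begin{document}

\title[Corners and the eta invariant]{Corners, the eta invariant and fully extended field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Dai and Freed makes the exponentiated eta invariant of Dirac operators into an invertible field theory on manifolds with boundary. We show that this theory extends, uniquely, to corners of every codimension, and we construct such a theory for arbitrary self-adjoint elliptic pseudodifferential operators. Its characteristic class on a family of corners is given by the families index. The extension comes from a general result. For metrics, connections and all other fields which can be interpolated, every smooth invertible field theory in the sense of Atiyah and Segal has a unique extension down to points.
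\end{abstract}

\maketitle

\renewcommand{\theequation}{\arabic{equation}}
\section*{Introduction}

Let $P$ be a self-adjoint elliptic operator of positive order on a closed $n$-manifold. The invariant of Atiyah, Patodi and Singer \cite{APS},
\begin{equation}
\tau(P)=\exp(2\pi i\,\xi(P)),\qquad \xi(P)=\tfrac12\bigl(\eta(P)+\dim\ker P\bigr),
\label{tau}\end{equation}
is not the exponential of a local integral. For Dirac operators it nevertheless obeys a gluing law. Dai and Freed \cite{DF} showed that on a manifold with boundary $\tau$ is an element of the inverse determinant line of the boundary, and that these elements multiply when manifolds are glued. Melrose and Rochon \cite{MR1} carried the resulting trivialization of the determinant bundle over to pseudodifferential families of cusp type.

The number in codimension zero and the line in codimension one are the first terms of a sequence. It continues with the index gerbe and with the higher classes of Lott \cite{Lott} and Bunke \cite{Bunke}; for the pseudodifferential gerbe see \cite{MR3}. These objects have long been expected to form a single \emph{fully extended} invertible field theory, so that $\tau$ can be assembled from arbitrarily small pieces with corners. This is the form of locality used in the theory of anomalies \cite{Freed,FH}. The direct approach calls for eta invariants of manifolds with corners, with gluing laws that are coherent to all orders, and it is difficult already in codimension two; see \cite{Monnier,MS} and \cite[\S4.5]{LR}.

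Here we construct the fully extended theory, in every dimension and for all self-adjoint elliptic pseudodifferential operators. No product or cusp structure and no invertibility is assumed. There are three parts to the result.

The first has nothing to do with operators. Let $\cF$ be any type of field on $n$-manifolds, and let $\bB_k$ be the classifying spectrum of the bordism category of $\cF$-manifolds with corners up to codimension $k.$ The fields are retained exactly, not up to deformation. We prove in Theorem~\ref{deloop} that
\begin{equation}
\Omega^\infty\bB_k\simeq\Omega^{\infty+1}\bB_{k+1},\qquad k\ge1.
\label{intro.deloop}\end{equation}
If nearby fields can be interpolated, we deduce in Theorem~\ref{extension} that restriction is a bijection of isomorphism classes
\begin{equation}
\left\{\begin{gathered}\text{fully extended smooth}\\ \text{invertible theories}\end{gathered}\right\}
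\overset{\cong}\longrightarrow
\left\{\begin{gathered}\text{smooth invertible theories}\\ \text{on manifolds with boundary}\end{gathered}\right\}.
\label{intro.ext}\end{equation}
On the right the values are super lines; on the left they lie in the universal target of Freed and Hopkins. So a gluing law along closed hypersurfaces implies all the higher gluing laws. When bordisms can be reversed, both sides of \eqref{intro.ext} are in bijection with the invariants of closed $\cF$-manifolds satisfying one cut-and-paste relation (Theorem~\ref{skk}).

The second part is the required gluing law for \eqref{tau}. Let $p$ be the complete symbol of the positive spectral projection of $P.$ To a hypersurface we attach the determinant line of
\begin{equation}
\exp(-2\pi i\,p\chi p),
\label{intro.g}\end{equation}
where $\chi$ passes from $1$ to $0$ across it. The eta invariant of a bordism is then given by a regularized trace and a Fredholm determinant, without any boundary condition. Together with \eqref{intro.ext} this yields the main result, Theorem~\ref{main}: \emph{$\tau$ is the partition function of a fully extended invertible field theory $Z.$} For spin Dirac operators it is the only such theory with this partition function (Theorem~\ref{dirac}).

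The third part is an index theorem. On a family $Y\to S$ of closed corners of codimension $k,$ the value of $Z$ has a characteristic class in the Anderson dual $I_\bbZ$ of stable homotopy. We show in Theorem~\ref{index} that this class is the image of the index of the indicial family under the natural map
\begin{equation}
K^{k+1}(S)\longrightarrow I_\bbZ^{k+1}(S).
\end{equation}

For tangential structures, \eqref{intro.deloop} is the theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW} in the forms given in \cite{GRW,SP}, and Nariman \cite{Nariman} treated flat manifold bundles. The usual proofs stretch the manifold, which is not possible once it carries a metric or an operator. We use instead a long winding immersion, a device from Gromov's $h$-principle \cite{Gromov,EM}. The relevance of that principle to cobordism categories was observed by Randal-Williams \cite{RW}. Grady and Pavlov \cite{GP1,GP2} have developed a general theory of fully extended geometric field theories, and Grady \cite{Grady} has computed deformation classes of invertible ones. These works start from theories which are already fully extended, and we do not use their results. For Dirac operators, $\tau$ is known to be the holonomy of a class in differential cohomology \cite{FL,YY}, and from this one expects a fully extended theory by the method of Hopkins and Singer \cite{HS}. That route depends on the local index formula for Dirac operators, which is not used here.

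Two limitations should be mentioned. In codimension two and higher the values of $Z$ are determined by the universal property of the target, not by analysis on the corners. Also, we treat smooth families but not connections on the resulting bundles.

Section~\ref{S.fields} fixes the notions of field and isotopy, and Section~\ref{S.bord} defines the bordism categories. The equivalence \eqref{intro.deloop} is proved in Section~\ref{S.deloop}. Theories on manifolds with boundary are described in Section~\ref{S.one} and extended in Section~\ref{S.ext}. The analysis is in Sections~\ref{S.det} and~\ref{S.eta}, the index theorem is in Section~\ref{S.index}, and Section~\ref{S.dirac} specializes to Dirac operators. A comparison of classifying spaces is deferred to the Appendix.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Fields and isotopies}\label{S.fields}

Fix $n\ge1.$ A \emph{family} over a manifold $S$ is a submersion $X\to S$ whose fibres are $n$-manifolds without boundary, possibly non-compact or empty. A morphism of families is a smooth map which covers a map of bases and is a local diffeomorphism on fibres. A \emph{field stack} $\cF$ is a stack of essentially small groupoids on this category, with respect to open covers of the total space. An \emph{$\cF$-family} is a family together with a \emph{field}, that is, an object of $\cF(X\to S).$

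\begin{definition}\label{soft} The stack $\cF$ is \emph{soft} if the following holds. Let $\phi$ be a field on a product family $X\times S,$ let $s_0\in S,$ and let $K_0,K_1$ be disjoint compact subsets of a compact set $K\subset X.$ Then some field on a neighborhood of $K\times\{s_0\}$ is isomorphic to $\phi$ near $K_1\times\{s_0\},$ and to the constant family $\phi_{s_0}$ near $K_0\times\{s_0\}.$
\end{definition}

Metrics, conformal structures, orientations, spin structures, bundles with connection and maps to a fixed manifold are soft, as one sees with a cutoff function.

The cuts in a bordism must be allowed to move while the field stays fixed. We therefore use a second parameter manifold $T,$ along which the field is locally constant.

\begin{definition} An \emph{isotopy} over $(S;T)$ is a family $W\to S\times T$ glued from open subsets of products $X_\alpha\times T,$ where the $X_\alpha$ are $\cF$-families over $S.$ The transition maps are locally of the form $g\times\Id_T,$ for specified local isomorphisms $g$ of $\cF$-families over $S$ whose germs satisfy the cocycle condition. Isomorphisms of isotopies are locally of the same form.
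\end{definition}

Thus $W$ has a flat connection in the directions of $T$ which preserves the field. An isotopy over $(S;\pt)$ is an $\cF$-family. We use three properties.
\begin{itemize}
\item[(I1)] Each compact subset of a fibre has a neighborhood isomorphic to a product $X\times T',$ with $T'\subset T$ open. This follows by parallel transport along rays in $T.$
\item[(I2)] Let a manifold $W'$ have maps to $W$ and to $T'.$ If the resulting maps from open subsets of $W'$ to $X_\alpha\times T'$ are local diffeomorphisms, they are the charts of an isotopy over $(S;T').$
\item[(I3)] Isotopies pull back under maps $(s',t')\mapsto(s(s'),t(s',t')).$ In particular an isotopy over $(S;T)$ has an underlying $\cF$-family over $S\times T.$
\end{itemize}

Sheaves of spaces or spectra on the site of manifolds are meant in the homotopical sense, and their equivalences are detected on stalks; see \cite{ADH}. A groupoid is identified with its nerve. For a presheaf $G$ let $|G|$ be the realization of $[q]\mapsto G(\mathbb A^q),$ where $\mathbb A^q$ is the affine span of the $q$-simplex. Two objects of $G(T)$ are \emph{concordant} if they are the restrictions to $0$ and $1$ of an object of $G(T\times\bbR).$ We quote the following from \cite[\S1]{BBP}.

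\begin{proposition}\label{shape} The space $|G|$ is the homotopy colimit of $G$ over the Cartesian spaces $\bbR^q,$ so $G\mapsto|G|$ is left adjoint to the constant sheaf functor. It takes stalkwise equivalences to equivalences and natural concordances to homotopies. If $G$ is a stack, then $[T,|G|]$ is the set of concordance classes in $G(T),$ for every manifold $T.$
\end{proposition}

\section{The extended bordism category}\label{S.bord}

For an open set $O\subset S\times T\times\bbR^k$ let $\cD(O)$ be the groupoid of pairs $\cW=(W,f),$ where $\pi:W\to S\times T$ is an isotopy and $f:W\to\bbR^k$ is a smooth map such that $(\pi,f)$ is a proper map into $O.$ The map $f$ need not be parallel along $T.$ Put
\begin{equation}
D_k(S;T)=\cD(S\times T\times\bbR^k).
\end{equation}
This is a stack in each variable, and it is symmetric monoidal under disjoint union. We write $|D_k|$ for its realization in $T,$ which is a presheaf in $S.$

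By (I2), objects of $\cD$ pull back along families of local diffeomorphisms of $\bbR^k.$ In particular, let $e$ be a product of increasing diffeomorphisms mapping $\bbR^k$ onto an open box. We call $e^*\cW$ the \emph{restriction} of $\cW$ to the box. Pulling back by $(1-\lambda)\Id+\lambda e,$ $0\le\lambda\le1,$ gives a natural concordance
\begin{equation}
\cW\sim e^*\cW.
\label{restrict}\end{equation}

A \emph{grid} of size $m=(m_1,\dots,m_k)$ is a collection $a$ of smooth functions $a^i_0\le\dots\le a^i_{m_i}$ on $S\times T,$ called cuts. It spans the closed set
\[
\square(a)=\prod_i[a^i_0,a^i_{m_i}]\subset S\times T\times\bbR^k,
\]
whose preimage in $W$ is the \emph{core}. We say $f$ is \emph{transverse} to $a$ if, at each point $w$ of the core, the fibre differentials $df_i$ are linearly independent as $i$ runs over the indices for which $f_i(w)$ is one of the cuts $a^i_j.$

\begin{definition} $\Bord_k(S;T)_m$ is the groupoid of pairs consisting of a grid $a$ of size $m$ and a germ along $\square(a)$ of an object of $\cD$ transverse to $a.$
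\end{definition}

So a bordism is a compact manifold with corners, divided into blocks, with the germ of an $n$-manifold and a field around it. Deleting and repeating cuts makes $\Bord_k$ a $k$-fold simplicial object, and bordisms are composed by gluing germs. This is the $k$-uple bordism category of \cite{Lurie,CS}, with germs of fields as in \cite{ST} and isotopies of cuts as in \cite{GP1}. For $k=n$ its objects are finite sets of points with germs of fields. The symmetric monoidal structure is the $\Gamma$-object whose $\ell$-th term consists of $\ell$ bordisms over a common grid.

Let $|\Bord_k|$ be the realization in $T$ and $m.$ Let $\bB_k$ be the sheaf, in $S,$ of connective spectra associated with this $\Gamma$-object. A bordism placed between two consecutive cuts in a new direction is an endomorphism of the empty bordism. This gives the inclusion
\begin{equation}
\Sigma\bB_k\longrightarrow\bB_{k+1},
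\label{inclusion}\end{equation}
which is written out in the Appendix. Its counterpart without cuts uses the circle $\bbS^1=\bbR_u\cup\{\infty\}$:
\begin{equation}
\sigma:D_k(S;T)\longrightarrow D_{k+1}(S;T\times\bbS^1),\qquad \sigma(W,f)=\bigl(W\times\bbR_u,(f,u)\bigr).
\label{sigma}\end{equation}
The fibres of $\sigma\cW$ over $u=\infty$ are empty.

\begin{proposition}\label{forget} There is a natural zigzag of stalkwise equivalences of $\Gamma$-objects between $|\Bord_k|$ and $|D_k|,$ under which \eqref{inclusion} corresponds to $\sigma.$
\end{proposition}

The proof is in the Appendix.

Let $I_\bbZ$ be the Anderson dual of the sphere, and let $I_{\bbC^*}$ be the cofibre of the natural map $I_\bbZ\to H\bbC$ (see \cite[Appendix B]{HS}). For every spectrum $A,$
\begin{equation}
[A,\Sigma^jI_{\bbC^*}]=\Hom(\pi_jA,\bbC^*),
\label{BC}\end{equation}
and there is a natural exact sequence
\begin{equation}
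0\to\operatorname{Ext}(\pi_{j-1}A,\bbZ)\to I_\bbZ^j(A)\to\Hom(\pi_jA,\bbZ)\to0.
\label{Anderson}\end{equation}
Write $\cO$ for the sheaf of smooth complex functions. Define a sheaf of spectra $\bI$ by the cofibre sequence
\begin{equation}
I_\bbZ\longrightarrow H\cO\longrightarrow\bI\overset\pa\longrightarrow\Sigma I_\bbZ,
\label{target}\end{equation}
where $I_\bbZ$ stands for the constant sheaf. This is the smooth form of the universal target of \cite{FH}; compare \cite{Grady}. Its value at a point is $I_{\bbC^*}.$ It has no homotopy in positive degrees and $\pi_0\bI=\cO^*.$ Moreover $\Omega^\infty\Sigma\bI$ is the stack of smooth super line bundles, with even isomorphisms and the Koszul sign rule.

A symmetric monoidal functor with invertible values factors through the classifying spectrum of its source, so we make the usual definition.

\begin{definition} A \emph{$k$-extended invertible theory} is a map of sheaves of spectra $Z:\bB_k\to\Sigma^k\bI.$ It is \emph{fully extended} if $k=n.$
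\end{definition}

Such a theory need not be topological. All the fibres of a connected isotopy of closed manifolds are isomorphic, fields included, so the value on a closed manifold may vary with the field.

\section{Delooping}\label{S.deloop}

\begin{theorem}\label{deloop} For every field stack and every $k\ge1,$ the map $|D_k|\to\Omega|D_{k+1}|$ induced by $\sigma$ is an equivalence on stalks. Hence $\Sigma^{k-1}\bB_1\to\bB_k$ is an isomorphism on homotopy sheaves in degrees $\ge k-1,$ and $\pi_j\bB_k\cong\pi_0\bB_{k-j}$ for $0\le j<k.$
\end{theorem}

Throughout this section we fix $s_0\in S$ and shrink $S$ around $s_0$ whenever necessary. The manifold $T$ is compact. Call $\cV=(V,g)\in D_{k+1}(S;T\times\bbS^1)$ \emph{based} if it is empty over $u=\infty.$ To invert $\sigma$ we turn the parameter $u$ into a coordinate on the manifold. The field survives this if $u$ varies slowly, and we make room for slow variation by winding.

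Let $e_1,\dots,e_{k+1}$ be the standard basis. Since $k\ge1,$ the vectors $e_1$ and $e_{k+1}$ span a plane. In it choose a smooth curve $c(y),$ $y\in\bbR,$ with unit speed, bounded image and bounded curvature $\kappa,$ such that
\[
c(y)=ye_{k+1}\ \text{ for }|y|\le1,\qquad \pm c_{k+1}(y)\ge1\ \text{ for }\pm y\ge1.
\]
For instance each end of $c$ may run forever around a circle. Let $\nu(y)$ be the unit normal in the plane, with $\nu(0)=e_1.$ Choose $0<\delta<1$ with $\delta|\kappa|\le\frac12$ and put $h(r)=\delta\tanh(r/\delta).$ Define
\begin{equation}
\iota:\bbR^k\times\bbR\to\bbR^{k+1},\qquad \iota(x,y)=c(y)+h(x_1)\nu(y)+\sum_{i=2}^kh(x_i)e_i.
\end{equation}
The partial derivatives of $\iota$ are non-zero and mutually orthogonal, and $|\pa_y\iota|\ge\frac12.$ So $\iota$ is a local diffeomorphism, with image in some compact ball $B,$ and
\begin{equation}
|dy(d\iota^{-1}v)|\le2|v|,\qquad v\in\bbR^{k+1}.
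\label{slow}\end{equation}
Since $\iota(0)=0$ and $d\iota(0)=\Id,$ the maps $\lambda^{-1}\iota(\lambda x,\lambda y)$ join $\iota$ to the identity through local diffeomorphisms.

Let $\cV$ be based. By properness there are constants $R$ and $C$ such that
\begin{equation}
|u|\le R,\quad|\pa_ug|\le C\quad\text{on }g^{-1}(B),
\label{bounds}\end{equation}
where $\pa_u$ is the horizontal lift. For $\epsilon>0$ with $2\epsilon C<1$ put
\begin{equation}
V'=\{(v,x,y)\in V\times\bbR^k\times\bbR;\ u(v)=-\epsilon y,\ g(v)=\iota(x,y)\}.
\label{trace}\end{equation}
In a chart of $V,$ with points $(w,t,u)\in X\times T\times\bbR,$ this is the set of solutions of
\[
\iota(x,y)-g(w,t,-\epsilon y)=0.
\]
The derivative of the left side in $(x,y)$ is $d\iota+\epsilon\,\pa_ug\otimes dy,$ which is invertible by \eqref{slow} and \eqref{bounds}. So $V'$ is a manifold, mapped locally diffeomorphically to $X\times T.$ By (I2) it is an isotopy over $(S;T).$ The map $V'\to S\times T\times\bbR^{k+1}$ is proper, being a base change of a proper map, and $|y|\le R/\epsilon$ on $V'.$ Hence
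\[
\tr\cV=(V',x)\in D_k(S;T).
\]
The construction works with an extra compact parameter. So the concordance class of $\tr\cV$ is independent of $\epsilon,$ and is unchanged by a concordance through based objects.

\begin{lemma}\label{inverse} There are concordances $\tr\sigma\cW\sim\cW$ and $\sigma\tr\cV\sim\cV.$
\end{lemma}

\begin{proof} For $\cV=\sigma(W,f)$ the equations \eqref{trace} read $(f(w),-\epsilon y)=\iota(x,y).$ The last component of $\iota(x,y)$ has the sign of $y,$ so $y=0$ and $f_i(w)=h(x_i).$ Thus $\tr\sigma\cW$ is the restriction of $\cW$ to $(-\delta,\delta)^k,$ and \eqref{restrict} applies.

Next, $\sigma\tr\cV=(V'\times\bbR,(x,u)).$ As $y$ is bounded on $V',$ the maps $(x,u+\lambda y)$ give a concordance from this object to $(V'\times\bbR,(x,z)),$ where $z=u+y.$ The latter is the pull-back of $\cV$ under the case $\lambda=\mu=1$ of the map
\begin{equation}
(t,u;x,z)\longmapsto\bigl(t,\ \epsilon(u-\lambda z);\ \iota(x,z-\mu u)\bigr),\qquad 0\le\lambda,\mu\le1.
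\label{homotopy}\end{equation}
For general $\lambda,\mu$ the pull-back is given in a chart by
\[
\iota(x,z-\mu u)-g\bigl(w,t,\epsilon(u-\lambda z)\bigr)=0.
\]
The derivative in $(x,z)$ is $d\iota+\epsilon\lambda\,\pa_ug\otimes dz,$ which is again invertible. So the pull-back is an isotopy with parameters $(t,u,\lambda,\mu).$ On it $|u-\lambda z|\le R/\epsilon,$ so $u$ is bounded wherever $z$ is. It therefore remains proper when extended over $u=\infty$ by empty fibres.

We may thus pass to $\lambda=\mu=0.$ There \eqref{homotopy} is the product of the diffeomorphism $u\mapsto\epsilon u$ of $\bbS^1$ with the local diffeomorphism $\iota.$ Deforming each to the identity gives $\cV.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deloop}] Work with the stalks at $s_0.$ Consider the homomorphism of commutative monoids
\begin{equation}
\sigma_*:[T,|D_k|]\longrightarrow[T,\Omega|D_{k+1}|],
\label{sigma.star}\end{equation}
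whose target is a group. The component of the empty family in $|D_{k+1}|$ is a connected $H$-space, so its free loop space splits. By Proposition~\ref{shape}, the target of \eqref{sigma.star} is therefore the set of concordance classes of those $\cV\in D_{k+1}(S;T\times\bbS^1)$ whose restriction to $u=\infty$ admits a concordance $\gamma$ to the empty family.

Any such class has a based representative. Indeed, we may assume $\cV$ is constant on an arc around $\infty.$ Let $\rho$ be a function supported in the arc with $\rho(\infty)=1,$ and replace $\cV$ over the arc by the pull-back of $\gamma$ under $u\mapsto\lambda\rho(u).$ At $\lambda=1$ the result is based. So $\sigma_*$ is surjective by Lemma~\ref{inverse}.

Suppose that $\sigma\cW$ is concordant to the empty family. Then it extends from $T\times\bbS^1$ to $T\times\bbR^2,$ where $\bbS^1$ is viewed as the unit circle. Contracting the circle linearly to its base point gives a concordance from $\sigma\cW$ to the empty family through based objects. Hence $\cW\sim\tr\sigma\cW\sim\emptyset.$

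A surjection from a commutative monoid to a group with trivial kernel is an isomorphism. Taking $T=\pt$ shows that the stalk of $|D_k|$ is grouplike. Taking spheres then shows that $\sigma$ is an isomorphism on homotopy groups. The statements about $\bB_k$ follow from Proposition~\ref{forget}.
\end{proof}

\section{Theories in codimension one}\label{S.one}

A \emph{wall} over $S$ is the germ of an $\cF$-family along a cooriented hypersurface $Y$ which is a bundle of closed $(n-1)$-manifolds over $S.$ A \emph{bordism} $X:Y_0\to Y_1$ is the germ of an $\cF$-family along a bundle of compact $n$-manifolds with boundary $Y_0\sqcup Y_1.$ Here $Y_0$ is cooriented inward and $Y_1$ outward.

\begin{definition}\label{AS} An (invertible) \emph{Atiyah--Segal theory} assigns a smooth super line bundle $L(Y)\to S$ to each wall and an even isomorphism $Z(X):L(Y_0)\to L(Y_1)$ to each bordism. These are natural under isomorphisms and base change, and symmetric monoidal under disjoint union. They satisfy the gluing law
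\[
Z(X\cup_{Y_1}X')=Z(X')Z(X).
\]
The \emph{partition function} is the function $Z(M):S\to\bbC^*$ attached to a bundle $M$ of closed manifolds.
\end{definition}

Neither the auxiliary map $f$ nor isotopies appear in this definition.

\begin{proposition}\label{one} The groupoid of Atiyah--Segal theories is equivalent to the space $\Map(\bB_1,\Sigma\bI).$
\end{proposition}

\begin{proof} By Propositions~\ref{shape} and~\ref{forget}, a map $\bB_1\to\Sigma\bI$ is a symmetric monoidal functor from $D_1(S;T)$ to super line bundles on $S,$ natural in Cartesian spaces $S$ and $T.$ By descent this is the same as a natural symmetric monoidal rule $\Lambda$ which assigns to each $\cW\in D_1(S;T),$ for all $S$ and $T,$ a super line bundle on $S\times T$ with a flat connection along $T.$ We compare such rules with Atiyah--Segal theories. All constructions are local in $S.$

Let $(L,Z)$ be a theory and let $\cW=(W,f)\in D_1(S;\pt).$ A \emph{section} of $\cW$ is a closed region $W_-\subset W$ which contains $\{f\ll0\},$ misses $\{f\gg0\},$ and is bounded by an outward cooriented wall $Y.$ Write $W_-<W_-'$ if $W_-$ lies in the interior of $W_-'.$ The region between them is then a bordism, and gives an isomorphism $L(Y)\to L(Y').$ Sublevel sets of regular values show that the sections form a directed set. By the gluing law the lines $L(Y)$ are coherently identified, and we let $\Lambda(\cW)$ be their limit. In an isotopy, (I1) carries a section, together with the germ of the field along its boundary, to the fibres over nearby points of $T.$ It does the same for the bordism between two sections. This defines the flat connection.

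Conversely, let $\Lambda$ be given. For a wall $Y$ choose a collar $N$ and a proper defining function $f:N\to\bbR$ compatible with the coorientation, and set $L(Y)=\Lambda(N,f).$ Any compact family of choices is contracted by first shrinking the collar, as in \eqref{restrict}, and then interpolating linearly between defining functions. These isotopies fix the germ along $Y.$ Since $\Lambda$ is flat, $L(Y)$ is well defined up to canonical isomorphism. For a bordism $X$ choose a neighborhood $N$ and a proper $f:N\to\bbR$ with $X=f^{-1}[0,1]$ and with $Y_i=f^{-1}(i)$ regular. Restriction to small intervals around $0$ and $1$ gives
\[
Z(X):L(Y_0)\cong\Lambda(N,f)\cong L(Y_1).
\]
This is independent of the choices for the same reason. The gluing law follows by choosing $f$ so that the middle wall is also a level set.

If $\Lambda$ comes from a theory, the second construction returns that theory, because each isotopy used keeps the relevant wall fixed. In the other order, let $W_-$ be a section of $(W,f).$ Consider the functions which agree with $f$ off a compact set and have $W_-$ as a regular sublevel set. They form a non-empty convex set. Deforming $f$ linearly to one of them and then restricting to a collar gives a canonical isomorphism $\Lambda(W,f)\cong L(\pa W_-).$ It is flat, since the construction can be made with parameters in $T.$ It is compatible with the maps $Z(X)$ between sections, since one function can be adapted to two sections $W_-<W'_-$ at once. So the first construction returns $\Lambda.$
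\end{proof}

\section{Extension to points}\label{S.ext}

\begin{lemma}\label{constant} If $\cF$ is soft, the sheaves $\pi_j\bB_k$ are constant for $j<k.$
\end{lemma}

\begin{proof} By Theorem~\ref{deloop} we may take $j=0$ and $k\ge1.$ It is enough to show that any $\cW=(W,f)\in D_k(S;\pt)$ is concordant, over a neighborhood of $s_0,$ to the constant family defined by its fibre $(W_0,f_0)$ at $s_0.$

Trivialize the submersion near the compact set $N=f_0^{-1}([-4,4]^k).$ For small $S,$ the set $N\times S$ contains $f^{-1}((-3,3)^k),$ and the maps $(1-\lambda)f+\lambda f_0$ send its frontier outside $[-3,3]^k.$ These maps give a concordance over the box $(-3,3)^k.$ So we may assume that over this box only the field $\phi$ depends on $s.$

Apply Definition~\ref{soft} with $K=f_0^{-1}([-2,2]^k),$ where $K_0$ and $K_1$ are the parts of $K$ on which the first component of $f_0$ is $\le-1$ and $\ge1$ respectively. For small $S$ the new field defines an object over $(-2,2)^k.$ Its restriction to one smaller box is a restriction of the constant family, and its restriction to another is a restriction of $\cW.$ Now use \eqref{restrict}.
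\end{proof}

\begin{theorem}\label{extension} Let $\cF$ be soft and let $k\ge1.$ Then restriction
\[
\Map(\bB_k,\Sigma^k\bI)\longrightarrow\Map(\bB_1,\Sigma\bI)
\]
is an isomorphism on $\pi_0$ and $\pi_1.$ Thus every invertible Atiyah--Segal theory extends to a fully extended invertible theory. Any two extensions are related by an isomorphism, which is unique up to homotopy. Moreover the map induced on $\pi_1$ gives an isomorphism
\begin{equation}
[\bB_1,\Sigma\bI]\cong\Hom(\pi_1\bB_1,\cO^*).
\label{character}\end{equation}
\end{theorem}

\begin{proof} By Theorem~\ref{deloop} there is a cofibre sequence
\begin{equation}
\Sigma^{k-1}\bB_1\longrightarrow\bB_k\longrightarrow\mathbf C_k,
\label{cofibre}\end{equation}
where $\mathbf C_k$ is the Postnikov truncation of $\bB_k$ to degrees $\le k-2.$ By Lemma~\ref{constant}, the natural map to $\mathbf C_k$ from the constant sheaf on $C_k=\mathbf C_k(\pt)$ is an equivalence on stalks. The constant sheaf functor is left adjoint to evaluation at a point, so \eqref{BC} gives
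\[
[\Sigma^i\mathbf C_k,\Sigma^k\bI]=[\Sigma^iC_k,\Sigma^kI_{\bbC^*}]=\Hom(\pi_{k-i}C_k,\bbC^*)=0,\qquad i\le1.
\]
The first assertion follows from the long exact sequence of \eqref{cofibre}.

Likewise $\pi_0\bB_1$ is constant, so $H\pi_0\bB_1$ has no non-zero maps to $\Sigma\bI$ or $\Sigma^2\bI.$ Hence $[\bB_1,\Sigma\bI]$ is unchanged when $\bB_1$ is replaced by its connected cover. Since $\Sigma\bI$ has no homotopy above degree $1,$ this gives \eqref{character}.
\end{proof}

Softness was used only to control smooth families. If one works over $S=\pt$ with target $I_{\bbC^*},$ the same proof applies to every field stack.

Call $\cF$ \emph{reversible} if, whenever there is a bordism $Y_0\to Y_1$ over $S,$ there is locally in $S$ a bordism $Y_1\to Y_0.$ The next result is the geometric analogue of the description of invertible topological theories by SKK invariants, due to Kreck, Stolz and Teichner; see \cite{RS}, and \cite{BS} for the role of reversibility.

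\begin{theorem}\label{skk} Let $\cF$ be soft and reversible. Let $z$ assign a smooth function $z(M):S\to\bbC^*$ to each bundle $M\to S$ of closed $\cF$-manifolds, naturally under isomorphisms and base change and multiplicatively under disjoint union. Then $z$ is the partition function of a fully extended invertible theory if and only if
\begin{equation}
z(A\cup B)\,z(A'\cup B')=z(A\cup B')\,z(A'\cup B)
\label{four}\end{equation}
for all bordisms $A,A':\emptyset\to Y$ and $B,B':Y\to\emptyset.$ The theory is unique up to isomorphism.
\end{theorem}

\begin{proof} The gluing law implies \eqref{four}. Conversely, assume \eqref{four}. Call a wall $Y$ null if locally in $S$ there is a bordism $A:\emptyset\to Y.$ By reversibility there is then also a bordism $B:Y\to\emptyset,$ and if one end of a bordism is null, so is the other. For null $Y$ let $L_z(Y)$ be the line bundle with local frames $[A]$ related by
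\[
[A']=\frac{z(A'\cup B)}{z(A\cup B)}\,[A].
\]
By \eqref{four} this does not depend on $B.$ Setting $Z_z(X)[A]=[A\cup X]$ defines isomorphisms which satisfy the gluing law.

The first construction in the proof of Proposition~\ref{one} now gives a flat line bundle $\Lambda_z$ on those objects of $D_1$ whose sections are null. On each stalk these include the component of the empty family. The holonomy of $\Lambda_z$ is a homomorphism $\pi_1\bB_1\to\cO^*,$ which by \eqref{character} defines a theory. The partition function of this theory is $z,$ because the value on a closed $M$ is read off from the holonomy around the loop $\sigma M.$

If $(L,Z)$ is any theory with partition function $z,$ then $[A]\mapsto Z(A)1$ identifies $(L_z,Z_z)$ with its restriction to null walls. So it has the same holonomy, and Theorem~\ref{extension} gives uniqueness.
\end{proof}

\section{The determinant line of a symbol}\label{S.det}

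Let $X\to S$ be a family and $E\to X$ a Hermitian bundle. Operators act on the fibres, on half-densities with values in $E,$ and depend smoothly on $s.$ Compact support means support which is proper over $S.$ Let $\cA^m$ be the sheaf on $X$ of complete symbols, that is, of properly supported classical pseudodifferential operators of order $m$ modulo smoothing operators. Write $\Psi_c^m$ for the operators with compactly supported kernel and $\cA_c^m=\Psi^m_c/\Psi^{-\infty}_c.$

\begin{definition} Fix $m>0.$ The field stack $\Ell$ assigns to $X\to S$ the groupoid of pairs $(E,P),$ where $P\in\cA^m(X)$ is self-adjoint and elliptic. Its morphisms are the unitary isomorphisms of bundles which preserve $P.$
\end{definition}

This stack is soft. Near $K\times\{s_0\}$ the bundle $E$ is isomorphic to a constant family. If $\rho$ is a real function equal to $i$ near $K_i,$ then $P_{s_0}+\rho(P-P_{s_0})\rho$ is self-adjoint, and is elliptic near $K\times\{s_0\}.$

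For $(E,P)\in\Ell(X)$ let $Q$ be the unique square root of $P^2$ in $\cA^m$ with positive principal symbol. It commutes with $P,$ and
\begin{equation}
p=\tfrac12(1+PQ^{-1})\in\cA^0
\end{equation}
is idempotent. The complex powers $Q^{-z}$ are defined locally, as complete symbols \cite{Seeley}. Choose a holomorphic family $Q(z)$ of properly supported operators with these symbols and with $Q(0)=\Id.$ For $A\in\Psi^0_c$ the function $\Tr(AQ(z))$ extends meromorphically from large $\operatorname{Re}z$ (see \cite{KV}). We put
\begin{equation}
\Tr_Q(A)=\text{the finite part of }\Tr(AQ(z))\text{ at }z=0.
\end{equation}
Two choices of $Q(z)$ differ by a holomorphic smoothing family which vanishes at $0.$ So $\Tr_Q(A)$ depends only on $A$ and on the field near the support of $A.$ It is linear in $A$ and smooth in $s,$ and it equals $\Tr A$ when $A$ is smoothing.

Let $\cG$ be the group of invertible elements of $1+\cA^0_c.$ The lifts of $g\in\cG$ to $\Id+\Psi^0_c$ are Fredholm on $H=L^2(X_s;E),$ with a common index $d.$ As in \cite{MR1,MR2}, we define the determinant line through invertible perturbations. A \emph{frame} for $g$ is an invertible operator
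\[
G:H\oplus\bbC^a\longrightarrow H\oplus\bbC^{a+d}
\]
whose entry $H\to H$ is a lift of $g$ and whose off-diagonal entries are given by smooth sections of compact support. We identify $G$ with $G\oplus\Id_\bbC,$ the new coordinate being placed last. Frames exist, because the null spaces of a lift and of its adjoint consist of such sections. A frame at one point of $S$ extends to nearby points. After stabilization any two frames are related by $G'=KG,$ with $K-\Id$ smoothing.

\begin{definition} $\Det(g)$ is the super line bundle over $S,$ of parity $d,$ spanned by elements $[G]$ subject to $[KG]=\det(K)[G].$ Here $\det$ is the Fredholm determinant.
\end{definition}

Up to the choice between a line and its dual, this is the determinant of the index bundle. It is unchanged when $X$ is enlarged and $g$ is extended by $1.$ We have $\Det(1)=\bbC.$ Composition of stabilized frames defines an associative product
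\[
\Det(g)\otimes\Det(g')\overset\cong\longrightarrow\Det(gg').
\]

\begin{lemma}\label{koszul} If $g-1$ and $g'-1$ have disjoint supports, and $g,g'$ have indices $d,d',$ then $vv'=(-1)^{dd'}v'v$ for $v\in\Det(g)$ and $v'\in\Det(g').$
\end{lemma}

\begin{proof} Replacing $g$ or $g'$ by its inverse inverts the scalar $vv'/v'v,$ so we may assume $d,d'\ge0.$ Then $g$ and $g'$ have surjective lifts, and hence frames $G,G'$ with $a=0.$ These can be chosen to differ from the identity on disjoint sets. The composites $GG'$ and $G'G$ differ by the interchange of the summands of $\bbC^d\oplus\bbC^{d'},$ which has determinant $(-1)^{dd'}.$
\end{proof}

For $x\in\cA^0$ let $e^{tx}$ be the solution of $\dot y=xy,$ $y(0)=1.$ It is found uniquely and locally, order by order in the symbol expansion. By uniqueness, $e^{x+y}=e^xe^y$ wherever $x$ and $y$ commute, and $e^{2\pi ip}=1.$ If $A\in\Psi_c^0$ has symbol $x,$ then $e^A\in\Id+\Psi^0_c$ is a frame for $e^x.$ This follows from the holomorphic functional calculus on a closed manifold containing a neighborhood of the support.

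\begin{proposition}\label{theta} For $x\in\cA^0_c$ the even element
\begin{equation}
\theta(x)=\exp(-\Tr_QA)\,[e^A]\in\Det(e^x)
\end{equation}
does not depend on the lift $A\in\Psi^0_c$ of $x.$ If $x,y\in\cA_c^0$ commute and have lifts $A,B,$ then
\begin{equation}
\theta(x)\theta(y)=\exp\bigl(\tfrac12\Tr[A,B]\bigr)\,\theta(x+y).
\label{cocycle}\end{equation}
\end{proposition}

\begin{proof} Suppose $[A,B]$ is smoothing and put $K(t)=e^{tA}e^{tB}e^{-t(A+B)}.$ Then $K(t)^{-1}\dot K(t)$ is conjugate to the smoothing operator
\[
e^{-tB}Ae^{tB}-A=\int_0^te^{-rB}[A,B]e^{rB}\,dr,
\]
whose trace is $t\Tr[A,B].$ So $\det K(1)=\exp(\frac12\Tr[A,B]),$ which is Ehrhardt's form of the Pincus formula \cite{Ehrhardt}. That is,
\[
[e^A][e^B]=\exp\bigl(\tfrac12\Tr[A,B]\bigr)[e^{A+B}].
\]
If $B$ is smoothing this says $[e^{A+B}]=e^{\Tr B}[e^A],$ which proves the first claim. The general case and the linearity of $\Tr_Q$ give \eqref{cocycle}.
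\end{proof}

\section{The eta invariant of a bordism}\label{S.eta}

A \emph{step function} on an $\Ell$-family is a smooth function $\chi$ with values in $[0,1]$ such that $\chi(1-\chi)$ has compact support. Off a compact set $p\chi p$ is locally $0$ or $p,$ so
\begin{equation}
g_\chi=\exp(-2\pi i\,p\chi p)\in\cG.
\end{equation}
Its principal symbol is that of the Toeplitz operator in Roe's index theorem for partitioned manifolds \cite{Roe}.

Write $\chi_0\prec\chi_1$ if $\chi_1-\chi_0$ has compact support and $\chi_1=1$ on a neighborhood of $\supp\chi_0.$ This relation is transitive, and cutoff functions show that each step function has a predecessor and a successor. For $\chi_i\prec\chi_j$ put
\[
x_{ij}=-2\pi i\,p(\chi_j-\chi_i)p\in\cA_c^0,
\]
and let $A_{ij}\in\Psi^0_c$ be a lift.

\begin{lemma}\label{local} Let $\chi_0\prec\chi_1\prec\chi_2.$ Then $g_{\chi_1}=e^{x_{01}}g_{\chi_0},$ the symbols $x_{01}$ and $x_{12}$ commute, and
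\begin{equation}
c(\chi_1)=\Tr[A_{12},A_{01}]
\end{equation}
is independent of the lifts and of $\chi_0$ and $\chi_2.$
\end{lemma}

\begin{proof} Near any given point at most one of the three functions is non-constant. As $p$ commutes with $p\chi p,$ the three symbols $p\chi_ip$ commute. This gives the first two claims.

Changing a lift adds the trace of a commutator with a smoothing operator, which vanishes. Changing $\chi_0$ alters $x_{01}$ by a symbol with compact support in the interior of $\{\chi_1=1\},$ where $x_{12}$ vanishes. The alteration and $x_{12}$ then have lifts with disjoint supports, and these commute. The argument for $\chi_2$ is the same, using the interior of $\{\chi_1=0\}.$
\end{proof}

In particular $c(\chi)$ depends only on the field near $\supp\chi(1-\chi).$ It vanishes when $\chi$ takes only the values $0$ and $1.$ For $\chi_0\prec\chi_1$ define
\begin{equation}
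\begin{gathered}
Z(\chi_0,\chi_1):\Det(g_{\chi_0})\longrightarrow\Det(g_{\chi_1}),\\
Z(\chi_0,\chi_1)v=\exp\bigl(-\pi i\Tr_Q(\chi_1-\chi_0)-\tfrac12c(\chi_1)\bigr)\,\theta(x_{01})\,v.
\end{gathered}
\label{Z}\end{equation}
By \eqref{cocycle} we have $\theta(x_{12})\theta(x_{01})=e^{c(\chi_1)/2}\theta(x_{02}).$ The factor cancels the one in \eqref{Z}, so
\begin{equation}
Z(\chi_1,\chi_2)\,Z(\chi_0,\chi_1)=Z(\chi_0,\chi_2).
\label{compose}\end{equation}

Let $Y$ be a wall with a collar $N.$ A step function \emph{of $Y$} is one on $N$ which equals $1$ near the negative end and $0$ near the positive end. Finitely many of these have a common predecessor. So \eqref{compose} identifies the lines $\Det(g_\chi)$ coherently, and we let $L(Y)$ be their limit. A step function on a smaller collar extends to $N,$ and \eqref{Z} is unchanged by the extension. Thus $L(Y)$ depends only on the germ along $Y.$

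For a bordism $X:Y_0\to Y_1$ take step functions $\chi_i$ of $Y_i$ on disjoint collars. Extend $\chi_0$ by $0$ and $\chi_1$ by $1$ to a neighborhood of $X.$ Then $\chi_0\prec\chi_1,$ and we put
\begin{equation}
Z(X)=Z(\chi_0,\chi_1):L(Y_0)\longrightarrow L(Y_1).
\label{ZX}\end{equation}

\begin{theorem}\label{main} The pair $(L,Z)$ is an Atiyah--Segal theory for the field stack $\Ell.$ Its partition function is $\exp(2\pi i\,\xi(P)).$ It extends to a fully extended invertible theory
\[
Z:\bB_n\longrightarrow\Sigma^n\bI,
\]
and the extension is unique up to isomorphism.
\end{theorem}

\begin{proof} By \eqref{compose}, the map \eqref{ZX} is independent of the choice of step functions. The gluing law also follows from \eqref{compose}, on using the same step function of the middle wall for both bordisms. Smoothness and naturality are clear from the construction.

On a disjoint union, $g_\chi=g_{\chi'}g_{\chi''}$ with disjoint supports. The product of determinant lines gives $L(Y')\otimes L(Y'')\cong L(Y'\sqcup Y'').$ The exponent in \eqref{Z} is additive and $\theta(x'+x'')=\theta(x')\theta(x'').$ Since $\theta$ is even, Lemma~\ref{koszul} shows that these isomorphisms are compatible with $Z.$ The same lemma shows that they are symmetric.

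For a closed manifold $M$ we have $\chi_0=0,$ $\chi_1=1$ and $c(\chi_1)=0.$ Represent $P$ by a self-adjoint operator, and let $\Pi$ be its spectral projection for $[0,\infty).$ Then $A_{01}=-2\pi i\Pi$ lifts $x_{01},$ and $e^{A_{01}}=\Id.$ Hence
\[
Z(M)=\exp\bigl(2\pi i\Tr_Q(\Pi-\tfrac12\Id)\bigr).
\]
Take $Q(z)=(|P|+\Pi_0)^{-z},$ where $\Pi_0$ projects onto $\ker P.$ Then
\[
\Tr\bigl((\Pi-\tfrac12\Id)Q(z)\bigr)=\tfrac12\sum_{\lambda\ne0}\operatorname{sign}(\lambda)|\lambda|^{-z}+\tfrac12\dim\ker P,
\]
whose finite part at $z=0$ is $\xi(P).$

Since $\Ell$ is soft, the last statement follows from Theorem~\ref{extension}.
\end{proof}

\section{The index in higher codimension}\label{S.index}

By Theorem~\ref{extension} the theory $Z$ has a $k$-extended version for every $k\ge1,$ and these are compatible with \eqref{inclusion} up to isomorphism. Let $S$ have the homotopy type of a finite complex and let $\cW=(W,f)\in D_k(S;\pt).$ The value $Z(\cW)$ is a section of $\Sigma^k\bI$ over $S.$ By \eqref{target} it has a characteristic class
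\[
\pa Z(\cW)\in I_\bbZ^{k+1}(S).
\]
For an even line bundle, with $k=1,$ this is up to a fixed sign the image of the first Chern class under $H\bbZ\to I_\bbZ.$

The range of the principal symbol of $p$ is a bundle over the fibre cosphere bundle of $W.$ Let $[P]\in K^1(T^*(W/S))$ be its coboundary, which is supported on the zero section. Let $\beta_k\in K_c^k(\bbR^k)$ be the $k$-fold suspension of $1.$ The class $[P]\cdot f^*\beta_k$ has support proper over $S,$ so it has a topological index
\begin{equation}
\ind(\cW)\in K^{k+1}(S).
\end{equation}
For Dirac operators this index was studied by Ebert \cite{Ebert}. Suppose $Y=f^{-1}(0)$ is a family of corners, that is, $0$ is a regular value on each fibre. By the Thom isomorphism, $\ind(\cW)$ is then, up to sign, the index of the restriction of $[P]$ to $T^*(Y/S)\times\bbR^k.$ This is the index of the self-adjoint indicial family on $Y,$ which has $k$ parameters.

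By \eqref{Anderson}, the maps of spectra $K\to I_\bbZ$ form an infinite cyclic group, detected on $\pi_0.$

\begin{theorem}\label{index} There is a generator $\alpha:K\to I_\bbZ$ such that
\[
\pa Z(\cW)=\alpha(\ind\cW)\quad\text{in }I_\bbZ^{k+1}(S)
\]
for all $k\ge1$ and all $\cW\in D_k(S;\pt).$
\end{theorem}

The choice between the two generators is only a matter of sign conventions.

\begin{proof} We first treat the case where $k=1,$ $S$ has the homotopy type of a Moore space $M_q=\bbS^1\cup_qe^2,$ and the fibre of $\cW$ at a base point is concordant to the empty family. Choose a step function $\chi$ equal to $1$ for $f\ll0$ and to $0$ for $f\gg0.$ By \eqref{compose} and the proof of Proposition~\ref{one}, $Z(\cW)=\Det(g_\chi).$ The principal symbol of $g_\chi$ is $e^{-2\pi i\chi}$ on the range of that of $p,$ and $1$ on its complement. The function $e^{-2\pi i\chi}$ represents $\pm f^*\beta_1,$ and the coboundary is $K^*(W)$-linear. So the symbol class of $g_\chi$ is $\pm[P]\cdot f^*\beta_1.$

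We now use the families index theorem \cite{AS}, in its form for compactly supported symbols on a submersion \cite{CSk}. It shows that $Z(\cW)$ is even, with first Chern class $\pm c_1(\ind\cW).$ All these signs are universal. Every reduced $K$-class on $M_q$ is pulled back from $\bbS^2,$ where $c_1$ and $\alpha$ are both isomorphisms. So for one choice of $\alpha$ the theorem holds in this case, for all $q.$

To reduce to this case, let $\bB_k^\tp$ be the realization of $\bB_k$ in the variable $S.$ For $T=\bbR^j$ consider the maps given by (I3),
\[
D_k(S;\pt)\longrightarrow D_k(S;T)\longrightarrow D_k(S\times T;\pt).
\]
They become equivalences after realization in $S,$ by the contraction $t\mapsto\lambda t$ in which $\lambda$ is treated as a coordinate on $S.$ Hence $\Omega^\infty\bB_k^\tp$ is the realization of the stack $S\mapsto D_k(S;\pt),$ and an isotopy is classified by the same map as its underlying family. By Proposition~\ref{shape}, $\pa Z$ is induced by maps of spectra $\bB_k^\tp\to\Sigma^{k+1}I_\bbZ$ which are compatible with $\sigma.$

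The index is invariant under smooth concordance. It also satisfies $\ind(\sigma\cW)=\ind(\cW)\times\beta_1,$ because $(f,u)^*\beta_{k+1}=f^*\beta_k\cdot u^*\beta_1.$ Thus, for based finite complexes $A,$ the difference $\pa Z-\alpha\ind$ defines natural maps
\[
\Delta:[A,\Omega^\infty\bB_k^\tp]_*\longrightarrow\tilde I_\bbZ^{k+1}(A)
\]
which commute with suspension. We have shown that $\Delta=0$ for $k=1$ and $A=M_q.$

Realizing \eqref{cofibre} shows that the cofibre of $\Sigma^{l-1}\bB_1^\tp\to\bB_l^\tp$ is $C_l,$ which has no homotopy above degree $l-2.$ So every based map $\Sigma^{l-1}M_q\to\Omega^\infty\bB_l^\tp$ is the suspension of a map $M_q\to\Omega^\infty\bB_1^\tp,$ and $\Delta$ vanishes on it. Now let $\varphi:A\to\Omega^\infty\bB_k^\tp$ be arbitrary. A stable map $\mu:\Sigma^{k-1}M_q\to A$ becomes a map of spaces after enough suspensions, so $\mu^*\Delta(\varphi)=0$ for all $q$ and $\mu.$

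This forces $\Delta(\varphi)=0,$ by \eqref{Anderson}. Indeed, maps $\mu$ which factor through the top cell show that the homomorphism $\pi^s_{k+1}A\to\bbZ$ defined by $\Delta(\varphi)$ takes values divisible by every $q.$ So it vanishes, and $\Delta(\varphi)$ lies in $\operatorname{Ext}(\pi_k^sA,\bbZ).$ As $\pi_k^sA$ is finitely generated, this group is detected on finite cyclic subgroups. The inclusion of each such subgroup is induced by some $\mu.$ Taking $A=S_+$ completes the proof.
\end{proof}

\section{Dirac families}\label{S.dirac}

Let $n$ be odd. Let $\cF$ be the stack whose fields consist of a Riemannian metric, a spin structure, and a Hermitian bundle with unitary connection on the fibres. The twisted Dirac operator $\eth$ defines a map $\cF\to\Ell,$ with $m=1.$

\begin{theorem}\label{dirac} Up to isomorphism there is exactly one fully extended invertible theory for $\cF$ with partition function $\exp(2\pi i\,\xi(\eth)).$ It is the pull-back of the theory of Theorem~\ref{main}.
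\end{theorem}

\begin{proof} The stack $\cF$ is soft, so by Theorem~\ref{skk} it suffices to show that it is reversible. Given $X:Y_0\to Y_1,$ take $X$ with the opposite spin structure and reflect its collars. This is a spin bordism from $Y_1$ to $Y_0$ over which the given bundles extend. The given germs of metrics and connections extend over it by a partition of unity.
\end{proof}

So any other construction of a theory in our sense with this partition function, for instance one using differential $K$-theory, must give the same result.

It remains to compare with the original invariant. Let $X:\emptyset\to Y$ be a family whose fields are of product type near $Y.$ Dai and Freed \cite{DF} define a nowhere vanishing section $\tau_X$ of the inverse determinant bundle $\Det_Y^{-1}$ of the Dirac family on $Y.$ Their gluing law recovers the invariant \eqref{tau} of a closed manifold cut along $Y$ by pairing the sections of the two halves.

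\begin{proposition} The isomorphism $L(Y)\to\Det_Y^{-1}$ which takes $Z(X)1$ to $\tau_X$ is independent of the family $X$ bounding $Y.$
\end{proposition}

\begin{proof} Let $X'$ be another such family, and let $B:Y\to\emptyset$ be the reflection of $X.$ By the two gluing laws, both $Z(X')/Z(X)$ and $\tau_{X'}/\tau_X$ are equal to the ratio of the invariants \eqref{tau} of $X'\cup B$ and $X\cup B.$
\end{proof}

\section*{Appendix. Forgetting the cuts}

We prove Proposition~\ref{forget}. The argument adapts the one used for topological cobordism categories \cite{GMTW,SP}. It applies unchanged to $\ell$ bordisms over a common grid, so we take $\ell=1.$

For $0<r\le\infty$ let $\square_r(a)=\prod_i(a^i_0-r,a^i_{m_i}+r).$ Define $\Bord_k^r$ in the same way as $\Bord_k,$ but with an object of $\cD(\square_r(a))$ in place of a germ. Transversality is still required only on the core. There are maps
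\[
D_k\longleftarrow\Bord_k^\infty\longrightarrow\operatorname*{colim}_{r\to0}\Bord_k^r\longrightarrow\Bord_k,
\]
where $D_k$ is constant in $m.$ Since the boxes are fibrewise compact, the last map is an equivalence on stalks in $(S;T).$ By Proposition~\ref{shape} it is then an equivalence on stalks in $S$ after realization.

\subsection*{The middle map} Let $r'<r.$ Choose an increasing diffeomorphism $e:(-\infty,r)\to(-\infty,r')$ which is the identity near $(-\infty,0],$ and put $e_\lambda=(1-\lambda)\Id+\lambda e.$ Apply $e_\lambda$ to the quantities $x_i-a^i_{m_i}$ and $a_0^i-x_i.$ This gives self-embeddings $E_\lambda$ of $\square_r(a)$ which preserve $\square_{r'}(a)$ and are the identity near $\square(a).$ Moreover $E_0=\Id,$ and $E_1$ has image $\square_{r'}(a).$ So in each degree $m,$ pull-back by $E_1$ is inverse to the restriction $\Bord^r_k\to\Bord^{r'}_k$ up to natural concordance. Realization commutes with filtered colimits, so the middle map becomes an equivalence.

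\subsection*{The left map} We show that, after realization in $m,$ this map is an equivalence on the stalk at any $(s_0,t_0).$ Its homotopy fibre over $(W,f)$ is the realization of the $k$-fold simplicial set of germs of grids transverse to $f.$ Since $f$ is proper, transversality is an open condition and can be checked on the fibre $W_0$ over $(s_0,t_0).$ We must contract the subcomplex spanned by finitely many transverse grids.

There is $\delta>0$ with the following property. If $0<v_i<\delta,$ then each of these grids stays transverse when the cuts $a^i_j+v_i$ are allowed along with the cuts $a^i_j.$ Otherwise, by properness, points at which this fails would accumulate as $\delta\to0$ at a point where one of the original grids is not transverse.

Choose such a $v,$ and constants $b_i$ larger than all the $a^i_j+v_i.$ By Sard's theorem the following holds for almost all $(v,b).$ For every $I\subset\{1,\dots,k\},$ every point of $\bbR^I$ whose coordinates are among the numbers $a^i_j(s_0,t_0)+v_i$ and $b_i$ is a regular value of $(f_i)_{i\in I}$ on $W_0.$ Then every grid formed from the $a^i_j+v_i$ and the $b_i$ is transverse.

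The $k$-fold simplicial set of all grids is the external product of $k$ copies of the nerve of the ordered set of germs of functions. The inequalities
\[
a^i_j\le a^i_j+v_i\le b_i
\]
give a homotopy from the inclusion of our subcomplex to its translate by $v,$ and another from the translate to the vertex $b.$ By the choice of $v$ and $b,$ both homotopies stay within the transverse grids. So the homotopy fibre is contractible.

\subsection*{The inclusion} Let $J_m$ be the sheaf of pairs $(u,a),$ where $a_0\le\dots\le a_m$ is a grid in one direction and $u$ is a map to $\bbS^1$ which avoids the cuts. The space $|J_m|$ has $m+1$ contractible components, according to the arc in which $u$ lies. So $J$ is a model for the simplicial circle $\Delta^1/\pa\Delta^1,$ with the contractible subobject $\{u=\infty\}$ as base point. The formula
\[
(W,f,a'),\ (u,a)\longmapsto\bigl(W|_{u\ne\infty},(f,u),(a',a)\bigr)
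\]
defines compatible maps $\Bord_k^r\times J\to\Bord^r_{k+1}$ for all $r,$ and also for germs. They produce empty families when $W$ is empty or $u=\infty,$ and the empty families form a contractible subobject. For germs, the induced map of spectra is by definition \eqref{inclusion}. For $r=\infty$ the map covers \eqref{sigma} through the projection $J\to\bbS^1.$ This projection is a stalkwise equivalence after realization in $m,$ since finitely many grids avoiding $u$ can be coned off by one large cut. This completes the proof. \qed

\end{document}
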